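\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega_\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bzeta}{\bm{\zeta}}
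\newcommand{\vE}{\mathbf{v}_{\mathrm{E}}}
\newcommand{\zE}{\bm{\zeta}_{\mathrm{E}}}
\newcommand{\ra}{\mathbf{r}_{\mathbf{a}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Me}{\mathcal{M}_\varepsilon^0}
\newcommand{\LL}{\mathbb{L}_0}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ir}{\int_1^{1+\varepsilon}}

\begin{document}

\title[A short proof of the difference estimate in a thin shell]{A short proof of the difference estimate for weak solutions to the Navier--Stokes equations in a thin spherical shell and on the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Miura's estimate for the difference between a Leray--Hopf solution to the Navier--Stokes equations in a thin spherical shell and a weak solution on the unit sphere.
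The proof uses two radial averages.
The first is exactly solenoidal and matches the viscous terms of the two problems without error.
The second has the time regularity of a two-dimensional weak solution, so the relative energy inequality follows from the product rule on the sphere, with no mollification.
We also obtain the global-in-time estimate, for every thickness less than one and with an improved exponential factor.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Problem setting and main results}
Let $\eps\in(0,1)$, $\nu>0$, and $\Om:=\{x\in\mathbb{R}^3\mid 1<|x|<1+\eps\}$.
On the unit sphere $S=S^2$, put $\bn(y):=y$ and $\bP:=\mathbf{I}_3-\bn\otimes\bn$.
A bar denotes the radially constant extension, $\bar\eta(x):=\eta(x/|x|)$.
A viscous incompressible flow in $\Om$ with perfect slip on the walls is described by
\begin{equation}\label{E:NS3}
\left\{\begin{aligned}
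&\partial_t\bu^\eps+(\bu^\eps\cdot\nabla)\bu^\eps-\nu\Delta\bu^\eps+\nabla p^\eps=\bff^\eps,\quad \dv\bu^\eps=0 &&\text{in }\Om\times(0,\infty),\\
&\bu^\eps\cdot\bar\bn=0,\quad \overline{\bP}\bD(\bu^\eps)\bar\bn=\mathbf{0} &&\text{on }\partial\Om\times(0,\infty),
\end{aligned}\right.
\end{equation}
with $\bu^\eps|_{t=0}=\bu_0^\eps$, where $\bD(\bu)$ is the symmetric part of $\nabla\bu$.
The limit problem as $\eps\to0$ asks for a tangential field $\bv$ with $\bv|_{t=0}=\bv_0$ and
\begin{equation}\label{E:NS2}
\partial_t\bv+\nabla_{\bv}\bv-2\nu\bP\dv_S[\bD_S(\bv)]+\nabla_Sq=\bff,\quad \dv_S\bv=0\quad\text{on }S\times(0,\infty).
\end{equation}
The surface operators are defined in Section \ref{S:Prelim}, and weak solutions in Section \ref{S:Weak}.

We write $(\cdot,\cdot)$, $\|\cdot\|$, and $\|\cdot\|_1$ for the $L^2$ inner product, the $L^2$ norm, and the $H^1$ norm on $\Om$.
A subscript $S$ indicates the same objects on the sphere.
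The energy spaces are
\begin{align*}
\cH_\eps&:=\{\bu\in L^2(\Om)^3\mid \dv\bu=0\text{ in }\Om,\ \bu\cdot\bar\bn=0\text{ on }\partial\Om\}, & \cV_\eps&:=\cH_\eps\cap H^1(\Om)^3,\\
\cH_0&:=\{\bv\in L^2(S)^3\mid \bv\cdot\bn=0,\ \dv_S\bv=0\}, & \cV_0&:=\cH_0\cap H^1(S)^3.
\end{align*}
The spaces $\cV_\eps$ and $\cV_0$ carry the $H^1$ norms, and $\langle\cdot,\cdot\rangle$ is the pairing of either space with its dual.
The constant extension $\bar\bff\in\cV_\eps^*$ of $\bff\in\cV_0^*$ is given by \eqref{E:fbar}, and $\partial_{\bn}:=\bar\bn\cdot\nabla$.

Our aim is a simple proof of the following theorem of Miura \cite[Theorem 1.1]{Miu25}.

\begin{theorem}\label{T:Main}
Let $\bu^\eps$ and $\bv$ be weak solutions to \eqref{E:NS3} and \eqref{E:NS2} with data
\[
\bu_0^\eps\in\cH_\eps,\quad \bff^\eps\in L^2_\loc([0,\infty);\cV_\eps^*),\qquad \bv_0\in\cH_0,\quad \bff\in L^2_\loc([0,\infty);\cV_0^*),
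\]
and assume the energy inequality
\begin{equation}\label{E:Energy}
\frac12\|\bu^\eps(t)\|^2+2\nu\int_0^t\|\bD(\bu^\eps)\|^2\,ds\le\frac12\|\bu_0^\eps\|^2+\int_0^t\langle\bff^\eps,\bu^\eps\rangle\,ds,\qquad t\ge0.
\end{equation}
There are absolute constants $C_1,C_2>0$ such that
\begin{equation}\label{E:Main}
D^\eps_{\mathrm{sol}}(t)\le C_1F_{\bv}(t)\bigl\{D^\eps_{\mathrm{data}}(t)+\eps^2G_{\bv}(t)\bigr\}\quad\text{for all }t\ge0,
\end{equation}
where
\begin{align*}
D^\eps_{\mathrm{sol}}(t)&:=\frac1\eps\|[\bu^\eps-\bar\bv](t)\|^2+\frac\nu\eps\int_0^t\Bigl(\bigl\|\overline{\bP}\nabla\bu^\eps-\overline{\nabla_S\bv}\bigr\|^2+\|\partial_{\bn}\bu^\eps-\bar\bv\|^2\Bigr)ds,\\
D^\eps_{\mathrm{data}}(t)&:=\frac1\eps\|\bu_0^\eps-\bar\bv_0\|^2+\frac1{\eps\nu}\int_0^t\|\bff^\eps-\bar\bff\|_{\cV_\eps^*}^2\,ds,\\
F_{\bv}(t)&:=\exp\Bigl(C_2\int_0^t\bigl\{\nu+\nu^{-3}\|\bv\|_S^2\|\bv\|_{1,S}^2\bigr\}\,ds\Bigr),\\
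G_{\bv}(t)&:=\|\bv_0\|_S^2+\|\bv(t)\|_S^2+\frac1\nu\int_0^t\Bigl\{\|\bff\|_{\cV_0^*}^2+\bigl(\nu^2+\|\bv\|_S^2\bigr)\|\bv\|_{1,S}^2\Bigr\}\,ds.
\end{align*}
\end{theorem}

The two companion results of \cite{Miu25} come out of the same argument.
They involve the plain average $\Me\bu(y):=\eps^{-1}\ir\bu(ry)\,dr$.
In limits as $\eps\to0$, we keep $\nu$, $\bv_0$, and $\bff$ fixed.

\begin{theorem}\label{T:Conv}
In the setting of Theorem \ref{T:Main}, let $0<T<\infty$.
If $D^\eps_{\mathrm{data}}(T)\to0$ as $\eps\to0$, then $\Me\bu^\eps\to\bv$ strongly in $L^\infty(0,T;L^2(S)^3)\cap L^2(0,T;H^1(S)^3)$.
\end{theorem}

For $\mathbf{a}\in\mathbb{R}^3$, we call $\ra(x):=\mathbf{a}\times x$ a rotation.

\begin{theorem}\label{T:Global}
In the setting of Theorem \ref{T:Main}, let $\bff\in L^2(0,\infty;\cV_0^*)$, and let
\[
(\bu_0^\eps,\ra)=\langle\bff^\eps(t),\ra\rangle=(\bv_0,\ra)_S=\langle\bff(t),\ra\rangle=0
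\]
for every $\mathbf{a}\in\mathbb{R}^3$ and a.a.\ $t>0$.
There are absolute constants $C_3,C_4>0$ such that
\begin{equation}\label{E:Global}
D^\eps_{\mathrm{sol}}(t)+\frac\nu\eps\int_0^t\|\bu^\eps-\bar\bv\|^2\,ds\le C_3F_0\bigl\{D^\eps_{\mathrm{data}}(t)+\eps^2G_0\bigr\}
\end{equation}
for all $\eps\in(0,1)$ and $t\ge0$, where
\[
E_0:=\|\bv_0\|_S^2+\frac1\nu\int_0^\infty\|\bff\|_{\cV_0^*}^2\,ds,\qquad F_0:=\exp\Bigl(\frac{C_4E_0}{\nu^2}\Bigr),\qquad G_0:=E_0+\frac{E_0^2}{\nu^2}.
\]
Moreover, Theorem \ref{T:Conv} then holds with $T=\infty$.
\end{theorem}

In \cite[Theorem 1.3]{Miu25}, $\eps$ is assumed small, and the proof there yields the factor $\exp(CE_0^2/\nu^4)$.
Theorem \ref{T:Global} contains that result, since $E_0/\nu^2\le1+E_0^2/\nu^4$.
The statement in \cite{Miu25} prints the factor as $\exp(CE_0^2/\nu^2)$; Remark \ref{R:Misprint} shows that this must be a misprint.

\subsection{Idea of proof}
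Following \cite{Miu25}, we compare $\bu^\eps$ with the extension $\vE(x):=|x|\bar\bv(x)$ and finish with Gronwall's inequality.
Two facts are needed: $\vE$ almost solves \eqref{E:NS3}, and $\bu^\eps-\vE$ satisfies an energy inequality.
Their proofs make up most of \cite[Sections 4 and 5]{Miu25}.
We reduce each to one identity by choosing the weight in
\[
\cA_k\bpsi(y):=\ir r^k\,\bP(y)\bpsi(ry)\,dr,\qquad y\in S.
\]

For the first fact, \cite{Miu25} tests \eqref{E:NS2} with $\LL\cA_3\bpsi$, where $\LL$ is the Helmholtz--Leray projection.
This matches the time derivatives, but the errors caused by the weight and by the projection must then be followed through the viscous and convective terms.
We test with $\cA_1\bpsi$.
This field is already solenoidal, and because $\bD_S(\bv)$ is trace-free, the two viscous terms agree exactly.
The residual is then given by the formula \eqref{E:ResFormula}.
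Each of its terms contains either a factor $r^k-r=O(\eps)$ or the normal component of $\bpsi$, which vanishes on the walls.

For the second fact, the obstacle is that $\partial_t\bu^\eps$ is not known to be square integrable in time.
In \cite{Miu25}, both solutions are mollified and each term is passed to the limit.
We use instead that the cross term is an inner product on the sphere:
\[
(\bu^\eps,\vE)=(\bU,\bv)_S,\qquad \bU:=\LL\cA_3\bu^\eps.
\]
Ladyzhenskaya's inequality on the spheres $|x|=r$ shows that $\partial_t\bU$ is locally square integrable with values in $\cV_0^*$.
The usual product rule therefore applies to $(\bU,\bv)_S$.
We need no mollification, and neither a time derivative of $\vE$ nor an energy equality for it.

Apart from textbook facts recalled in Sections \ref{SS:Sphere} and \ref{S:Weak}, everything used for Theorem \ref{T:Main} is proved below.
This includes the three thin-domain inequalities that \cite{Miu25} quotes from \cite{MiuII,MiuI}.

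\subsection{Literature overview}
The analysis of Navier--Stokes flows in thin domains goes back to Raugel and Sell \cite{RauSel}.
Temam and Ziane \cite{TemZia} treated spherical shells with vorticity-free walls.
The average with weight $r$, and the fact that it preserves solenoidality, are due to them; see also \cite[Section 3]{BDL} and the case $k=1$ of \cite[Lemma 4.7]{Miu25}.
For slip conditions and general closed surfaces, Miura \cite{MiuIII} obtained difference estimates from an equation for the average of a strong solution.
The dependence of the limit operator on the wall condition is studied further in \cite{WanBra}.
To our knowledge, the only earlier proof of Theorem \ref{T:Main} is the one in \cite{Miu25}.
From that paper we take the extension $\vE$, the formulas \eqref{E:Ext} and \eqref{E:Mass}, and the overall strategy.

The comparison of energies is the classical weak-strong method, see Serrin \cite{Ser}.
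In flat geometries, three-dimensional perturbations of two-dimensional flows were studied by Iftimie \cite{Ift}, among others.
Bardos, Lopes Filho, Niu, Nussenzveig Lopes, and Titi \cite{BLNNT} treated Leray--Hopf perturbations using time mollification and Ladyzhenskaya's inequality on slices.
Our estimate \eqref{E:Slice} is the same slicing device, and is a variant of \cite[Lemma 6.19]{MiuII}.

Korn inequalities that are uniform in the thickness are due to Lewicka and M\"uller \cite{LewMul} and Miura \cite{MiuI}.
The identity \eqref{E:KornId} is the classical Korn identity for fields tangent to the boundary (see \cite{DesVil} and \cite[Lemma 4.3]{Ger}), with the two wall integrals merged into a volume integral, as is customary in thin domains.

\subsection{Organization of the paper}
Sections \ref{S:Prelim} and \ref{S:Weak} collect basic inequalities and the weak formulations.
Section \ref{S:AvEx} relates the averages to the extension.
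Theorems \ref{T:Main} and \ref{T:Conv} are proved in Section \ref{S:Diff}, and Theorem \ref{T:Global} in Section \ref{S:Global}.

\section{Preliminaries}\label{S:Prelim}

\subsection{Basic notations}
The letter $c$ denotes absolute constants, and $r=|x|\in(1,2)$ in $\Om$.
Our convention is $\nabla\bu=(\partial_iu_j)_{i,j}$.
On $S$ we set
\[
\nabla_S\bv:=\bP\nabla\bar\bv,\quad \dv_S\bv:=\tr\nabla_S\bv,\quad \nabla_{\bv}\bv:=\bP(\bv\cdot\nabla_S)\bv,
\]
and $\bD_S(\bv)$ is the symmetric part of $\bP(\nabla_S\bv)\bP$.
Note that $\nabla_S\bn=\bP$.
For a scalar or vector function $\varphi$ on $\Om$, let $\varphi_r(y):=\varphi(ry)$, $y\in S$.
In polar coordinates,
\begin{equation}\label{E:Polar}
\int_{\Om}\varphi\,dx=\ir r^2\Bigl(\int_S\varphi_r\Bigr)dr,\quad \nabla_S\varphi_r=r(\overline{\bP}\nabla\varphi)_r,\quad |\nabla\varphi|^2=|\overline{\bP}\nabla\varphi|^2+|\partial_{\bn}\varphi|^2.
\end{equation}
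Consequently, for $\mathcal{X}=L^2,H^1$,
\begin{equation}\label{E:Norms}
\eps\|\eta\|_S^2\le\|\bar\eta\|^2\le4\eps\|\eta\|_S^2,\qquad \ir\|\varphi_r\|_{\mathcal{X}(S)}^2\,dr\le\|\varphi\|_{\mathcal{X}(\Om)}^2.
\end{equation}

\subsection{Unit sphere}\label{SS:Sphere}
We use three classical facts, none of which involves $\eps$.
The first is Ladyzhenskaya's inequality, obtained by applying the embedding $W^{1,1}(S)\subset L^2(S)$ to $|\eta|^2$:
\begin{equation}\label{E:Lady}
\|\eta\|_{L^4(S)}^2\le c\|\eta\|_S\|\eta\|_{1,S}.
\end{equation}
The second is that the $L^2$-orthogonal projection $\LL$ of tangential fields onto $\cH_0$ is bounded in the $H^1$ norm.
This is $H^2$ regularity for the Laplace--Beltrami operator, since $\LL\bz=\bz-\nabla_S\eta$ with $\Delta_S\eta=\dv_S\bz$.
In particular, $\cV_0$ is dense in $\cH_0$.
The third is the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Tem}, in polarized form.
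The space
\[
\mathbb{E}:=\{\bz\in L^2_\loc([0,\infty);\cV_0)\mid\partial_t\bz\in L^2_\loc([0,\infty);\cV_0^*)\}
\]
is contained in $C([0,\infty);\cH_0)$, and for $\bz_1,\bz_2\in\mathbb{E}$ the function $(\bz_1,\bz_2)_S$ is locally absolutely continuous on $[0,\infty)$ with
\begin{equation}\label{E:Product}
\frac{d}{dt}(\bz_1,\bz_2)_S=\langle\partial_t\bz_1,\bz_2\rangle+\langle\partial_t\bz_2,\bz_1\rangle.
\end{equation}

\subsection{Thin spherical shell}

\begin{lemma}
For $\eta\in L^2(S)$ and $\bpsi\in\cV_\eps$,
\begin{align}
\int_{\Om}|\bar\eta|\,|\bpsi|^2\,dx&\le c\|\eta\|_S\|\bpsi\|\,\|\bpsi\|_1,\label{E:Slice}\\
\|\bpsi\cdot\bar\bn\|&\le2\eps\|\nabla\bpsi\|.\label{E:Normal}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{E:Lady}, $\int_S|\eta||\bpsi_r|^2\le c\|\eta\|_S\|\bpsi_r\|_S\|\bpsi_r\|_{1,S}$.
Integration in $r$ and \eqref{E:Norms} give \eqref{E:Slice}.
The function $\bpsi\cdot\bar\bn$ vanishes at $r=1$ and has radial derivative $\partial_{\bn}\bpsi\cdot\bar\bn$, so \eqref{E:Normal} is Poincar\'e's inequality on radial segments.
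\end{proof}

\begin{lemma}
For $\bpsi\in\cV_\eps$,
\begin{align}
\|\nabla\bpsi\|^2&=2\|\bD(\bpsi)\|^2+2(\partial_{\bn}\bpsi,\bpsi/r)+\|\bpsi/r\|^2,\label{E:KornId}\\
\|\bpsi\|_1^2&\le4\|\bD(\bpsi)\|^2+7\|\bpsi\|^2.\label{E:Korn}
\end{align}
\end{lemma}

\begin{proof}
First let $\bpsi$ be any smooth field on $\overline{\Om}$ with $\bpsi\cdot x=0$ on $\partial\Om$.
The field $\mathbf{K}:=(\bpsi\cdot\nabla)\bpsi-(\dv\bpsi)\bpsi+r^{-2}|\bpsi|^2x$ satisfies
\[
\mathbf{K}\cdot x=\bpsi\cdot\nabla(\bpsi\cdot x)-(\dv\bpsi)(\bpsi\cdot x)=0\quad\text{on }\partial\Om,
\]
because $\bpsi\cdot\nabla$ is a tangential derivative there.
Hence
\[
0=\int_{\Om}\dv\mathbf{K}\,dx=2\|\bD(\bpsi)\|^2-\|\nabla\bpsi\|^2-\|\dv\bpsi\|^2+2(\partial_{\bn}\bpsi,\bpsi/r)+\|\bpsi/r\|^2.
\]
Every $\bpsi\in\cV_\eps$ is an $H^1$ limit of such fields, since $\bpsi=\overline{\bP}\bpsi+(\bpsi\cdot\bar\bn)\bar\bn$ with $\bpsi\cdot\bar\bn\in H_0^1(\Om)$.
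This proves \eqref{E:KornId}.
Now \eqref{E:Korn} follows from $2(\partial_{\bn}\bpsi,\bpsi/r)\le\frac12\|\nabla\bpsi\|^2+2\|\bpsi\|^2$.
\end{proof}

\section{Definition and properties of weak solutions}\label{S:Weak}

The notion of solution is the usual one, as in \cite{Miu25}.

\begin{definition}
A weak solution to \eqref{E:NS3} is a field $\bu^\eps\in L^\infty_\loc([0,\infty);\cH_\eps)\cap L^2_\loc([0,\infty);\cV_\eps)$ such that, for every $\bpsi\in C_c^1([0,\infty);\cV_\eps)$,
\[
\int_0^\infty\bigl\{-(\bu^\eps,\partial_t\bpsi)+2\nu(\bD(\bu^\eps),\bD(\bpsi))+((\bu^\eps\cdot\nabla)\bu^\eps,\bpsi)-\langle\bff^\eps,\bpsi\rangle\bigr\}\,dt=(\bu_0^\eps,\bpsi(0)).
\]
A weak solution to \eqref{E:NS2} is a field $\bv\in L^\infty_\loc([0,\infty);\cH_0)\cap L^2_\loc([0,\infty);\cV_0)$ such that, for every $\bzeta\in C_c^1([0,\infty);\cV_0)$,
\[
\int_0^\infty\bigl\{-(\bv,\partial_t\bzeta)_S+2\nu(\bD_S(\bv),\bD_S(\bzeta))_S+(\nabla_{\bv}\bv,\bzeta)_S-\langle\bff,\bzeta\rangle\bigr\}\,dt=(\bv_0,\bzeta(0))_S.
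\]
\end{definition}

Integration by parts gives $(\nabla_{\bv}\bv,\bzeta)_S=-(\bv\otimes\bv,\nabla_S\bzeta)_S$ for $\bv,\bzeta\in\cV_0$, and
\begin{equation}\label{E:Skew}
((\bu\cdot\nabla)\bz,\bpsi)=(\bu\otimes\bpsi,\nabla\bz)=-(\bu\otimes\bz,\nabla\bpsi),\qquad \bu,\bz,\bpsi\in\cV_\eps.
\end{equation}
Test functions of product form therefore yield, for $\bpsi\in\cV_\eps$ and $\bzeta\in\cV_0$,
\begin{align}
\frac{d}{dt}(\bu^\eps,\bpsi)&=\langle\bff^\eps,\bpsi\rangle-2\nu(\bD(\bu^\eps),\bD(\bpsi))+(\bu^\eps\otimes\bu^\eps,\nabla\bpsi),\label{E:Weak3}\\
\langle\partial_t\bv,\bzeta\rangle&=\langle\bff,\bzeta\rangle-2\nu(\bD_S(\bv),\bD_S(\bzeta))_S+(\bv\otimes\bv,\nabla_S\bzeta)_S.\label{E:Weak2}
\end{align}
As usual, $\bu^\eps$ and $\bv$ denote the representatives that are weakly continuous in time with values in $L^2$.
They take the initial values $\bu_0^\eps$ and $\bv_0$ (see \cite[Chapter III, Lemmas 1.1 and 1.4]{Tem}).
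By \eqref{E:Lady} and \eqref{E:Weak2},
\begin{equation}\label{E:g}
\|\partial_t\bv\|_{\cV_0^*}+\|\bff\|_{\cV_0^*}+\|\bv\|_{L^4(S)}^2\le cg,\qquad g:=\|\bff\|_{\cV_0^*}+(\nu+\|\bv\|_S)\|\bv\|_{1,S}.
\end{equation}
Since $g\in L^2_\loc([0,\infty))$, we have $\bv\in\mathbb{E}$.

\section{Average and extension}\label{S:AvEx}

\subsection{Average}
Recall that $\cA_k\bpsi=\ir r^k\bP\bpsi_r\,dr$.
In the notation of \cite{Miu25} this is $\eps\mathcal{M}^k_{\eps,\tau}\bpsi$, and the definition of $\bar\bff$ given there reads
\begin{equation}\label{E:fbar}
\langle\bar\bff,\bpsi\rangle:=\langle\bff,\LL\cA_2\bpsi\rangle,\qquad\bpsi\in\cV_\eps.
\end{equation}

\begin{lemma}\label{L:Ave}
If $\bpsi\in\cV_\eps$, then $\cA_1\bpsi\in\cV_0$, and for $k=1,2,3$,
\begin{equation}\label{E:Ave}
\|\cA_k\bpsi\|_{1,S}\le c\eps^{1/2}\|\bpsi\|_1,\qquad\|(\cA_k-\cA_1)\bpsi\|_{1,S}\le c\eps^{3/2}\|\bpsi\|_1.
\end{equation}
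\end{lemma}

\begin{proof}
By \eqref{E:Norms}, $\ir\|\bP\bpsi_r\|_{1,S}\,dr\le c\eps^{1/2}\|\bpsi\|_1$.
Since $r^k\le8$ and $|r^k-r|\le6\eps$, this gives \eqref{E:Ave}.
The tangential field $\cA_1\bpsi$ is solenoidal because \eqref{E:Polar} gives $(\cA_1\bpsi,\nabla_S\eta)_S=(\bpsi,\nabla\bar\eta)=0$ for all $\eta\in H^1(S)$.
\end{proof}

\subsection{Extension}
For $\bzeta\in\cH_0$, put $\zE:=r\bar\bzeta$.
By \eqref{E:Polar}, for every $\bpsi\in L^2(\Om)^3$,
\begin{equation}\label{E:Mass}
(\zE,\bpsi)=(\bzeta,\LL\cA_3\bpsi)_S,\qquad \LL\cA_3\zE=\kappa\bzeta,\qquad\kappa:=\ir r^4\,dr.
\end{equation}

\begin{lemma}\label{L:Ext}
Let $\bzeta\in\cV_0$ and $\bpsi\in\cV_\eps$.
Then $\zE\in\cV_\eps$, and
\begin{gather}
\nabla\zE=\overline{\nabla_S\bzeta}+\bar\bn\otimes\bar\bzeta,\qquad\bD(\zE)=\overline{\bD_S(\bzeta)},\label{E:Ext}\\
(\bD(\zE),\bD(\bpsi))=(\bD_S(\bzeta),\bD_S(\cA_1\bpsi))_S,\label{E:Visc}\\
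(\zE\otimes\zE,\nabla\bpsi)=(\bzeta\otimes\bzeta,\nabla_S\cA_3\bpsi)_S+(r|\bar\bzeta|^2,\bpsi\cdot\bar\bn).\label{E:Conv}
\end{gather}
\end{lemma}

\begin{proof}
The formula for $\nabla\zE$ is the Leibniz rule.
Differentiating $\bzeta\cdot\bn=0$ gives $(\nabla_S\bzeta)\bn=-\bzeta$, that is, $\nabla_S\bzeta=\bP(\nabla_S\bzeta)\bP-\bzeta\otimes\bn$.
This yields the formula for $\bD(\zE)$, and also $\tr\bD_S(\bzeta)=\dv_S\bzeta=0$.
Thus $\dv\zE=0$, and $\zE\in\cV_\eps$ since $\zE\cdot\bar\bn=0$.

Let $\bB\in L^2(S)^{3\times3}$ satisfy $\bB=\bP\bB\bP$.
From
\[
\nabla_S\bpsi_r=\nabla_S(\bP\bpsi_r)+\nabla_S(\bpsi_r\cdot\bn)\otimes\bn+(\bpsi_r\cdot\bn)\bP,
\]
$\bB\bn=\mathbf{0}$, and \eqref{E:Polar}, we get
\[
(r^{k-1}\overline{\bB},\nabla\bpsi)=\ir r^k(\bB,\nabla_S\bpsi_r)_S\,dr=(\bB,\nabla_S\cA_k\bpsi)_S+(r^{k-2}\tr\overline{\bB},\bpsi\cdot\bar\bn).
\]
For \eqref{E:Visc}, take $k=1$ and the symmetric, trace-free matrix $\bB=\bD_S(\bzeta)$.
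For \eqref{E:Conv}, take $k=3$ and $\bB=\bzeta\otimes\bzeta$.
\end{proof}

\section{Difference estimate for weak solutions}\label{S:Diff}

We work under the assumptions of Theorem \ref{T:Main} and write $\bu:=\bu^\eps$ and $\bw:=\bu-\vE$.

\subsection{Residual of the extension}
For a.a.\ $t$, define a linear functional $\cR$ on $\cV_\eps$ by
\begin{equation}\label{E:ResDef}
\langle\partial_t\bv,\LL\cA_3\bpsi\rangle=\langle\bar\bff,\bpsi\rangle-2\nu(\bD(\vE),\bD(\bpsi))+(\vE\otimes\vE,\nabla\bpsi)+\cR(\bpsi).
\end{equation}
In view of \eqref{E:Mass}, it measures how far $\vE$ is from satisfying \eqref{E:Weak3} with force $\bar\bff$.

\begin{proposition}\label{P:Res}
For a.a.\ $t$, we have $\|\cR\|_{\cV_\eps^*}\le c\eps^{3/2}g$.
\end{proposition}

\begin{proof}
Let $\bpsi\in\cV_\eps$.
By Lemma \ref{L:Ave}, we may take $\bzeta=\cA_1\bpsi=\LL\cA_1\bpsi$ in \eqref{E:Weak2}.
Subtract the result from \eqref{E:ResDef}.
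The viscous terms cancel by \eqref{E:Visc}, and \eqref{E:fbar} and \eqref{E:Conv} leave
\begin{equation}\label{E:ResFormula}
\begin{aligned}
\cR(\bpsi)={}&\langle\partial_t\bv,\LL(\cA_3-\cA_1)\bpsi\rangle-\langle\bff,\LL(\cA_2-\cA_1)\bpsi\rangle\\
&-(\bv\otimes\bv,\nabla_S(\cA_3-\cA_1)\bpsi)_S-(r|\bar\bv|^2,\bpsi\cdot\bar\bn).
\end{aligned}
\end{equation}
The first three terms are bounded by $c\eps^{3/2}g\|\bpsi\|_1$, by \eqref{E:g} and \eqref{E:Ave}.
So is the last one, by \eqref{E:Normal} and $\|r|\bar\bv|^2\|\le c\eps^{1/2}\|\bv\|_{L^4(S)}^2$.
\end{proof}

\subsection{Energy inequality for the difference}

\begin{proposition}\label{P:Rel}
For all $t\ge0$,
\begin{equation}\label{E:Rel}
\frac12\|\bw(t)\|^2+2\nu\int_0^t\|\bD(\bw)\|^2\,ds\le\frac12\|\bw(0)\|^2+\int_0^t\bigl\{(\bw\otimes\vE,\nabla\bw)+\langle\mathbf{h},\bw\rangle\bigr\}\,ds,
\end{equation}
where $\mathbf{h}:=\bff^\eps-\bar\bff-\cR$.
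\end{proposition}

\begin{proof}
Put $\bU:=\LL\cA_3\bu$.
It is weakly continuous in $\cH_0$, and it lies in $L^2_\loc([0,\infty);\cV_0)$ by \eqref{E:Ave}.
For $\bzeta\in\cV_0$, \eqref{E:Mass} and \eqref{E:Weak3} give
\begin{equation}\label{E:U}
\frac{d}{dt}(\bU,\bzeta)_S=\langle\bff^\eps,\zE\rangle-2\nu(\bD(\bu),\bD(\zE))+(\bu\otimes\bu,\nabla\zE).
\end{equation}
By \eqref{E:Ext}, $\nabla\zE$ does not depend on $r$, so \eqref{E:Slice} applies to the last term.
The right-hand side of \eqref{E:U} is therefore bounded by
\[
c\bigl(\|\bff^\eps\|_{\cV_\eps^*}+\nu\|\bu\|_1+\|\bu\|\,\|\bu\|_1\bigr)\|\bzeta\|_{1,S},
\]
and the bracket belongs to $L^2_\loc([0,\infty))$.
Hence $\bU\in\mathbb{E}$, with $\partial_t\bU$ given by \eqref{E:U}.
Being weakly continuous, $\bU$ agrees with its continuous representative at every time.

By \eqref{E:Mass}, we have $\bU-\kappa\bv=\LL\cA_3\bw$ and
\[
\Phi:=\frac12\|\bw\|^2-\frac12\|\bu\|^2=\frac\kappa2\|\bv\|_S^2-(\bU,\bv)_S.
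\]
Thus $\Phi$ is locally absolutely continuous, and \eqref{E:Product}, \eqref{E:ResDef}, and \eqref{E:U} give
\begin{align*}
\Phi'&=-\langle\partial_t\bv,\LL\cA_3\bw\rangle-\langle\partial_t\bU,\bv\rangle\\
&=-\langle\bar\bff+\cR,\bw\rangle-\langle\bff^\eps,\vE\rangle+2\nu(\bD(\vE),\bD(\bw+\bu))-(\vE\otimes\vE,\nabla\bw)-(\bu\otimes\bu,\nabla\vE).
\end{align*}
By \eqref{E:Skew}, $(\bu\otimes\bu,\nabla\vE)=(\bu\otimes\bw,\nabla\vE)=-(\bu\otimes\vE,\nabla\bw)$.
Since $\vE=\bu-\bw$, we obtain
\[
\Phi'=\langle\mathbf{h},\bw\rangle-\langle\bff^\eps,\bu\rangle+2\nu\|\bD(\bu)\|^2-2\nu\|\bD(\bw)\|^2+(\bw\otimes\vE,\nabla\bw).
\]
Integrate over $(0,t)$ and add \eqref{E:Energy}.
\end{proof}

\subsection{Estimates for the difference of solutions}
Set
\[
X(t):=\|\bw(t)\|^2+\nu\int_0^t\|\bw\|_1^2\,ds,\qquad Z(t):=\|\bw(0)\|^2+\frac1\nu\int_0^t\|\mathbf{h}\|_{\cV_\eps^*}^2\,ds.
\]
By \eqref{E:Ext}, $\overline{\bP}\nabla\vE=\overline{\nabla_S\bv}$ and $\partial_{\bn}\vE=\bar\bv$, so the integrand in $D^\eps_{\mathrm{sol}}$ equals $\|\nabla\bw\|^2$.
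Also $\|\vE-\bar\bv\|\le2\eps^{3/2}\|\bv\|_S$ by \eqref{E:Norms}.
Together with Proposition \ref{P:Res}, these facts give
\begin{equation}\label{E:XZ}
\begin{aligned}
D^\eps_{\mathrm{sol}}(t)&\le2\eps^{-1}X(t)+8\eps^2\|\bv(t)\|_S^2,\\
\eps^{-1}Z(t)&\le2D^\eps_{\mathrm{data}}(t)+c\eps^2\Bigl(\|\bv_0\|_S^2+\frac1\nu\int_0^tg^2\,ds\Bigr).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By $|\vE|\le2|\bar\bv|$, \eqref{E:Slice} with $\eta=|\bv|^2$, and \eqref{E:Lady},
\[
|(\bw\otimes\vE,\nabla\bw)|\le2\bigl\||\bar\bv|\,\bw\bigr\|\,\|\nabla\bw\|\le c\|\bv\|_S^{1/2}\|\bv\|_{1,S}^{1/2}\|\bw\|^{1/2}\|\bw\|_1^{3/2}.
\]
By Young's inequality, the integrand on the right of \eqref{E:Rel} is thus at most
\[
\frac\nu4\|\bw\|_1^2+\frac{c}{\nu^3}\|\bv\|_S^2\|\bv\|_{1,S}^2\|\bw\|^2+\frac c\nu\|\mathbf{h}\|_{\cV_\eps^*}^2.
\]
On the left, $2\nu\|\bD(\bw)\|^2\ge\frac\nu2\|\bw\|_1^2-\frac{7\nu}2\|\bw\|^2$ by \eqref{E:Korn}.
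Hence
\[
X(t)\le cZ(t)+c\int_0^t\bigl\{\nu+\nu^{-3}\|\bv\|_S^2\|\bv\|_{1,S}^2\bigr\}X\,ds.
\]
As $X$ is locally bounded and $Z$ is nondecreasing, Gronwall's inequality gives
\begin{equation}\label{E:Gronwall}
X(t)\le cF_{\bv}(t)Z(t)
\end{equation}
for a suitable absolute constant $C_2$.
Now \eqref{E:Main} follows from \eqref{E:XZ}, because $F_{\bv}\ge1$ and $g^2\le3\{\|\bff\|_{\cV_0^*}^2+(\nu^2+\|\bv\|_S^2)\|\bv\|_{1,S}^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Conv}]
Direct integration and \eqref{E:Norms} give
\begin{equation}\label{E:Mean}
\Me\bu-\bv=\Me\bw+\frac\eps2\bv,\qquad\|\Me\bw(t)\|_S^2+\nu\int_0^t\|\Me\bw\|_{1,S}^2\,ds\le\frac{X(t)}\eps.
\end{equation}
By \eqref{E:XZ} and \eqref{E:Gronwall}, $X/\eps\to0$ uniformly on $[0,T]$.
\end{proof}

\section{Global-in-time difference estimate}\label{S:Global}

\subsection{Korn inequalities}
For fields orthogonal to the rotations, the identity \eqref{E:KornId} also removes the lower order term in \eqref{E:Korn}.

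\begin{lemma}\label{L:Korn2}
Let $\eps\in(0,1)$.
If $\bpsi\in\cV_\eps$ and $\bzeta\in\cV_0$ are $L^2$-orthogonal to all rotations, then
\[
\|\bpsi\|_1^2\le60\|\bD(\bpsi)\|^2,\qquad\|\bzeta\|_{1,S}^2\le240\|\bD_S(\bzeta)\|_S^2.
\]
\end{lemma}

\begin{proof}
Let $\{Y_j\}$ be a real orthonormal basis of $L^2(S)$ consisting of spherical harmonics.
If $Y_j$ has degree $\ell_j$, then $-\Delta_SY_j=\ell_j(\ell_j+1)Y_j$.
Write
\[
\bpsi(ry)=r\sum_j\bb_j(r)Y_j(y),\qquad I_j:=\ir r^2|\bb_j|^2\,dr,\qquad J_j:=\ir r^4|\bb_j'|^2\,dr.
\]
Completing the square in \eqref{E:KornId}, we find
\[
2\|\bD(\bpsi)\|^2=\|\partial_{\bn}\bpsi-\bpsi/r\|^2+\|\overline{\bP}\nabla\bpsi\|^2-2\|\bpsi/r\|^2=\sum_j\bigl\{J_j+(\ell_j(\ell_j+1)-2)I_j\bigr\}.
\]
We claim that the $j$-th summand is at least $I_j$.
This is clear if $\ell_j\ge2$, so let $\ell_j\le1$.
Every affine vector field is the sum of a gradient and a rotation, and is therefore orthogonal to $\bpsi$.
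Since $r^{\ell_j}\overline{Y_j}$ is an affine function, $\ir r^{3+\ell_j}\bb_j\,dr=0$.
Moreover, $|\bb_j(r)-\bb_j(1+\eps)|^2\le J_j\int_r^\infty s^{-4}\,ds=J_j/(3r^3)$.
Hence
\[
I_j\le\ir r^{3+\ell_j}|\bb_j|^2\,dr\le\ir r^{3+\ell_j}|\bb_j(r)-\bb_j(1+\eps)|^2\,dr\le\frac{2^{\ell_j}}3J_j,
\]
which proves the claim for $\ell_j=0$ and $\ell_j=1$.
Summing over $j$ gives $\|\bpsi\|^2\le4\|\bpsi/r\|^2\le8\|\bD(\bpsi)\|^2$, and \eqref{E:Korn} yields the first inequality.

Since $(\zE,\ra)=\kappa(\bzeta,\ra)_S=0$, that inequality applies to $\zE$.
By \eqref{E:Norms} and \eqref{E:Ext}, $\eps\|\bzeta\|_{1,S}^2\le\|\zE\|_1^2\le60\|\bD(\zE)\|^2\le240\eps\|\bD_S(\bzeta)\|_S^2$.
\end{proof}

\subsection{Global difference estimate}

\begin{proof}[Proof of Theorem \ref{T:Global}]
A rotation $\ra$ is tangent to all spheres $|x|=r$, and $\nabla\ra$ is antisymmetric.
So $\ra$ belongs to $\cV_\eps$ and to $\cV_0$, and the viscous and convective terms in \eqref{E:Weak3} and \eqref{E:Weak2} vanish when tested with it.
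By the assumptions on the data, $\bu(t)$ and $\bv(t)$ are orthogonal to all rotations for every $t$.
The same is true of $\vE(t)$ and $\bw(t)$, so Lemma \ref{L:Korn2} applies to $\bv$ and $\bw$.

Taking $\bzeta=\bv(t)$ in \eqref{E:Weak2} gives $\frac12\frac{d}{dt}\|\bv\|_S^2+2\nu\|\bD_S(\bv)\|_S^2=\langle\bff,\bv\rangle$.
By Lemma \ref{L:Korn2} and Young's inequality,
\begin{equation}\label{E:vGlobal}
\sup_{t\ge0}\|\bv(t)\|_S^2+\nu\int_0^\infty\|\bv\|_{1,S}^2\,ds\le cE_0,\quad\text{and hence}\quad\frac1\nu\int_0^\infty g^2\,ds\le cG_0.
\end{equation}
In the cubic term of \eqref{E:Rel}, we now move the derivative onto $\vE$.
By \eqref{E:Skew}, \eqref{E:Ext}, and \eqref{E:Slice},
\[
|(\bw\otimes\vE,\nabla\bw)|=|(\bw\otimes\bw,\nabla\vE)|\le c\|\bv\|_{1,S}\|\bw\|\,\|\bw\|_1.
\]
Lemma \ref{L:Korn2} and Young's inequality then turn \eqref{E:Rel} into
\[
X(t)\le cZ(t)+\frac c\nu\int_0^t\|\bv\|_{1,S}^2X\,ds.
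\]
By Gronwall's inequality, \eqref{E:vGlobal}, and \eqref{E:XZ},
\[
\eps^{-1}X(t)\le cF_0\bigl\{D^\eps_{\mathrm{data}}(t)+\eps^2G_0\bigr\}.
\]
The left-hand side of \eqref{E:Global} is at most $c\eps^{-1}X(t)+c\eps^2E_0$, by $\|\vE-\bar\bv\|\le2\eps^{3/2}\|\bv\|_S$ and \eqref{E:vGlobal}.
This proves \eqref{E:Global}.
The convergence for $T=\infty$ follows from the last display, \eqref{E:Mean}, and \eqref{E:vGlobal}.
\end{proof}

\begin{remark}\label{R:Misprint}
The estimate \eqref{E:Global} cannot hold for all small $\eps$ with $F_0=\exp(C_4E_0^2/\nu^2)$ and absolute constants.
Suppose that it did.
Multiply the velocities and $\nu$ by $\mu>0$ and the forces by $\mu^2$, and replace $t$ by $\mu t$.
The left-hand side of \eqref{E:Global}, the expression in braces, and $\log F_0$ are all multiplied by $\mu^2$.
Letting $\mu\to0$ gives \eqref{E:Global} with $F_0=1$.

Let $\tilde\bv$ be a second solution on $S$ whose data $\tilde\bv_0,\tilde\bff$ satisfy the hypotheses of Theorem \ref{T:Global}.
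Take for $\bu^\eps$ a Leray--Hopf solution with initial value $[\tilde\bv_0]_{\mathrm{E}}$ whose force is the constant extension of $\tilde\bff$.
Letting $\eps\to0$ and applying Theorem \ref{T:Main} to $\bu^\eps$ and $\tilde\bv$, we get
\[
\|[\tilde\bv-\bv](T)\|_S^2\le c\|\tilde\bv_0-\bv_0\|_S^2+\frac c\nu\int_0^T\|\tilde\bff-\bff\|_{\cV_0^*}^2\,ds,\qquad T>0.
\]

The Euler equations on $S$ with smooth data have smooth solutions for all $t\in\mathbb{R}$ (see \cite[Chapter 17]{Tay}).
Let $\bz$ be the one with initial stream function $(3y_3^2-1)+y_1y_2y_3$.
This is a sum of spherical harmonics of degrees two and three with nonzero Poisson bracket.
Hence $\bz$ is orthogonal to the rotations, and $\bz(\tau)\ne\bz(0)$ for some $\tau>0$.
Put $\lambda:=1+\tau/T$.
On $[0,T]$, the Euler flows $\bv(t):=\bz(t-T)$ and $\tilde\bv(t):=\lambda\bz(\lambda t-T)$ solve \eqref{E:NS2} with their own viscous terms as forces.
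These forces annihilate the rotations and are $O(\nu)$; we extend them by zero for $t>T$.
Letting $\nu\to0$ and using conservation of energy, we obtain $\|\lambda\bz(\tau)-\bz(0)\|_S\le c(\tau/T)\|\bz(0)\|_S$.
This is false for large $T$.
\end{remark}

\end{document}
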